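\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\cL{{\mathcal L}}
\newcommand\cX{{\mathcal X}}
\newcommand\cH{{\mathcal H}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cP{{\mathcal P}}
\newcommand\cO{{\mathcal O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

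\title[Tropical linear spaces and nonlinear varieties]{Tropical linear spaces as tropicalizations\\ of nonlinear varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which tropical linear spaces are, as sets, tropicalizations of algebraic varieties of arbitrary degree over the complex Puiseux series. For Bergman fans it is known that nonlinear varieties give nothing new. We prove that in general they give far more. The locus of such tropical linear spaces in the Dressian $\Dr(r,n)$ has dimension at least $\frac1n\binom nr$, whereas the tropical Grassmannian has dimension $r(n-r)$. Moreover, this locus is in general not polyhedral, and not even semialgebraic. For tropical hyperplanes in a tropicalized linear space $X$ we solve the relative realizability problem in all degrees. If $X$ is generic, the answer is the Bergman fan of a Dilworth truncation. For special $X$ it encodes the effective cones of blow-ups of projective space.
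\end{abstract}

\maketitle

\section{Introduction}
\noindent
Deciding whether a polyhedral complex comes from an algebraic variety is one of the basic problems of tropical geometry \cite{MS15}. Tropical linear spaces are its standard test case. They are parametrized by the Dressian $\Dr(r,n)$, and those that are tropicalizations of linear spaces form the tropical Grassmannian \cite{SS04}. The tropicalization of a nonlinear variety can also be supported on a tropical linear space; it then carries a multiplicity larger than one. This leads to the following question.

\begin{question}\label{q:absolute}
Which tropical linear spaces are, as sets, tropicalizations of algebraic varieties?
\end{question}

We call these tropical linear spaces \emph{weakly realizable}. Yu \cite{Yu17} showed that tropicalization preserves algebraic matroids. Since algebraic matroids in characteristic zero are linear \cite{Ing71}, a Bergman fan is weakly realizable in characteristic zero only if it is the tropicalization of a linear space. One might expect the same for all tropical linear spaces, so that the answer to Question~\ref{q:absolute} would be the tropical Grassmannian.

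Our two main results show that the answer is an object of a different kind. First, it is much larger. By Corollary~\ref{cor:dimension}, it contains all rational points of a cone of dimension at least $\frac1n\binom nr$. For $3\le r\le n-3$ this is at least one sixth of the dimension of the whole Dressian, while the tropical Grassmannian has dimension $r(n-r)$. Second, it has no finite description by inequalities. By Corollary~\ref{cor:semialgebraic}, the weakly realizable valuations of a suitable matroid of rank $6$ do not form a semialgebraic set. A small instance of the phenomenon is a quadric threefold in $\PP^7$ whose tropicalization is a non-realizable tropical linear space (Example~\ref{ex:quadric}).

The second result rests on a relative version of the problem. Jell, Markwig, Rinc\'on and Schr\"oter \cite{JMRS} proved that the hyperplanes in a linear space $X$ form a linear space $L(X)$ in Pl\"ucker coordinates, and they determined its matroid. The points of $\trop(L(X))$ are the tropical hyperplanes in $\trop(X)$ that lift to hyperplanes of $X$. We allow lifts of any degree.

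\begin{question}\label{q:relative}
Given a linear space $X$, which tropical hyperplanes in $\trop(X)$ are tropicalizations of hypersurfaces in $X$?
\end{question}

Theorem~\ref{thm:criterion} gives a necessary and sufficient condition for every $X$. We deduce in Theorem~\ref{thm:generic} that for generic $X$ the answer is still $\trop(L(X))$. For special $X$, Theorem~\ref{thm:sparse} expresses the answer through linear systems with assigned multiple points. Already for tropical lines in a plane in $\PP^5$, the ultrametric inequality that describes lifts to lines is replaced by the triangle inequality for the \emph{reciprocals} of the edge lengths (Example~\ref{ex:three}). For tropical planes in a three-dimensional linear space, Question~\ref{q:relative} contains Nagata's problem on plane curves (Corollary~\ref{cor:effective}).

The paper has two parts. Section~\ref{sec:relative} treats Question~\ref{q:relative}. After preliminaries in Subsection~\ref{ssec:prelim}, we prove the lifting criterion in Subsection~\ref{ssec:criterion}, and apply it to generic and to special linear spaces in Subsections~\ref{ssec:generic} and~\ref{ssec:special}.

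Section~\ref{sec:absolute} treats Question~\ref{q:absolute}. Subsection~\ref{ssec:dimension} contains the dimension bound and needs only the preliminaries. In Subsection~\ref{ssec:shape} we pass from the relative problem to the absolute one. Subsection~\ref{ssec:background} discusses related work. The Appendix contains the proof of a rigidity statement, Proposition~\ref{prop:rigid}.

\subsection{Index of notation}
\[
\begin{array}{cl}
K,\ \cO & \mbox{The field of complex Puiseux series and its valuation ring}\\
\cL(\mu) & \mbox{The tropical linear space of a valuated matroid $\mu$}\\
X,\ \cX & \mbox{A $(d+1)$-dimensional linear subspace of $K^n$ and its tropicalization}\\
q_B & \mbox{The Pl\"ucker coordinates of $X$}\\
v_J & \mbox{The vector of $X$ with coordinates $\pm q_{J\cup i}$, for $J\in\binom{[n]}{d}$}\\
S & \mbox{A sparse set of vertices of $X$, see Subsection \ref{ssec:special}}\\
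p_b,\ \mu_b & \mbox{The valuated matroids given by lengths $b\in\QQ_{>0}^S$, see Lemma \ref{lem:valuated}}
\end{array}
\]

\section{Lifting tropical hyperplanes to hypersurfaces}\label{sec:relative}

\subsection{Preliminaries}\label{ssec:prelim}
Let $K$ be the field of Puiseux series over $\CC$ in the variable $t$. Varieties are irreducible and projective, and we identify them with their affine cones. Thus $\trop(Y)\subset\RR^n$ is the closure of $\val(Y\cap(K^*)^n)$. We use the minimum convention and ignore multiplicities.

A \emph{valuated matroid} of rank $r$ is a function $\mu\colon\binom{[n]}r\to\RR\cup\{\infty\}$ with two properties \cite[Section 5.2]{Mur00}. The sets with finite value are the bases of a matroid, and for $|A|=r-2$ and distinct $i,j,k,l\notin A$ the minimum of
\begin{equation}\label{eq:three}
\mu(Aij)+\mu(Akl),\qquad \mu(Aik)+\mu(Ajl),\qquad \mu(Ail)+\mu(Ajk)
\end{equation}
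is attained twice. Here and below, ``twice'' means at least twice, and an infinite minimum counts as attained twice. The valuated matroids form the Dressian $\Dr(r,n)$. Since $\val(K^*)=\QQ$, we only ask about lifts when the finite values of $\mu$ are rational. We also assume that there are no loops. The \emph{tropical linear space} of $\mu$ is
\[
\cL(\mu)=\Big\{w\in\RR^n \;\Big|\; \min_{i\in C}\big(w_i+\mu(C\setminus i)\big)\text{ is attained twice for all }C\in\tbinom{[n]}{r+1}\Big\}.
\]
It is a connected polyhedral complex of pure dimension $r$. A linear space with Pl\"ucker vector $q$ tropicalizes to $\cL(\val q)$.

\begin{definition}
A valuated matroid $\mu$ is \emph{weakly realizable} if $\cL(\mu)=\trop(Y)$ for some variety $Y$. It is \emph{realizable} if $Y$ can be chosen linear.
\end{definition}

We use the following standard facts; see \cite{MS15,BEZ21}.
\begin{enumerate}[label=(T\arabic*)]
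\item\label{T:proj} The projection of $\cL(\mu)$ to $\RR^A$ is the tropical linear space of the restriction of $\mu$ to $A$. Tropicalization commutes with monomial maps \cite[Corollary 3.2.13]{MS15}.
\item\label{T:bdry} If the contraction of $\mu$ by $i$ has no loops, then the closure of $\cL(\mu)$ meets $\{w_i=\infty\}\times\RR^{n-1}$ in the tropical linear space of this contraction. Tropicalization commutes with taking closures in toric varieties \cite[Theorem 6.2.18]{MS15}.
\item\label{T:irr} A nonempty balanced complex of pure dimension $r$ contained in $\cL(\mu)$ equals $\cL(\mu)$. Indeed, $\cL(\mu)$ is connected and is locally a Bergman fan, on which every top-dimensional balanced weight is constant \cite[Proposition 5.2]{AHK18}. In particular, $\trop(Y)\subset\cL(\mu)$ and $\dim Y\ge r$ imply $\trop(Y)=\cL(\mu)$, provided $Y$ meets the torus.
\end{enumerate}

\subsection{A lifting criterion}\label{ssec:criterion}
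Let $X\subset K^n$ be a linear subspace of dimension $d+1\ge2$ that lies in no coordinate hyperplane. Let $q$ be its Pl\"ucker vector and $\cX=\trop(X)$. Bases and independent sets refer to the matroid of $X$.

For $J\in\binom{[n]}d$, Cramer's rule gives a vector $v_J\in X$ whose $i$-th coordinate is $\pm q_{J\cup i}$ for $i\notin J$ and $0$ for $i\in J$. It is nonzero exactly when $J$ is independent. The kernel of a linear form $\lambda$ on $X$ has Pl\"ucker coordinates $\lambda(v_J)$, so the matroid of $L(X)$ is the matroid of the vectors $v_J$ \cite[Section 2.3]{JMRS}. If $B$ is a basis, then every $x\in X$ satisfies
\begin{equation}\label{eq:expand}
x=\sum_{i\in B}\pm\frac{x_i}{q_B}\,v_{B\setminus i}.
\end{equation}

By a \emph{tropical hyperplane} in $\cX$ we mean a tropical linear space $\cL(p)\subset\cX$, where $p$ has rank $d$ and $p(J)$ is finite exactly when $J$ is independent. The last requirement amounts to working in the torus of the moduli space, as in \cite{JMRS}. The set $\cL(p)$ is cut out by the conditions
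\begin{equation}\label{eq:star}
\min_{i\in B}\big(w_i+p(B\setminus i)\big)\text{ is attained twice},\qquad B\in\tbinom{[n]}{d+1}.
\end{equation}

\begin{lemma}\label{lem:nonbasis}
If $B$ is not a basis, then \eqref{eq:star} holds for all $w\in\cX$.
\end{lemma}
\begin{proof}
If $B$ has rank less than $d$, all terms are infinite. Otherwise, by \ref{T:proj}, the projections of $\cL(p)$ and $\cX$ to $\RR^B$ are nested tropical linear spaces of dimension $d$. They agree by \ref{T:irr}.
\end{proof}

\begin{definition}
For independent $J$ put $u_J=t^{-p(J)}v_J$. A form $f$ of degree $N\ge1$ on $X$ is \emph{adapted} to $p$ if
\begin{enumerate}[label=(\alph*)]
\item $\val f(u_J)=0$ for every independent $J\in\binom{[n]}d$, and
\item $f\big(\sum_{i\in B}\xi_i\,u_{B\setminus i}\big)\in\cO[\xi_i: i\in B]$ for every basis $B$.
\end{enumerate}
\end{definition}

For $N=1$, condition (b) follows from (a), and an adapted form exists precisely when $p$ is the valuation of a point of $L(X)$.

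\begin{theorem}\label{thm:criterion}
A tropical hyperplane $\cL(p)\subset\cX$ is the tropicalization of a hypersurface in $X$ if and only if some form is adapted to $p$. More precisely, the equation of such a hypersurface is adapted after scaling, and every irreducible factor of an adapted form defines such a hypersurface.
\end{theorem}
\begin{proof}
Let $B$ be a basis and write $x=\sum_{i\in B}\xi_iu_{B\setminus i}$. With $w=\val x$, Equation \eqref{eq:expand} gives
\begin{equation}\label{eq:xi}
\val\xi_i=w_i+p(B\setminus i)-\val q_B .
\end{equation}

Suppose $f$ is irreducible of degree $N$ and its zero set tropicalizes to $\cL(p)$. By \ref{T:proj} and \eqref{eq:xi}, the tropical hypersurface of $f$ in the coordinates $\xi$ is the standard tropical hyperplane with apex $0$. No $\xi_i$ divides $f$, so the Newton polytope of $f$ is the standard simplex dilated by $N$. Moreover, the coefficients $f(u_{B\setminus i})$ of the monomials $\xi_i^N$ have a common valuation $c_B$, and no coefficient has smaller valuation. Two bases that share $d$ elements have the same $c_B$. By basis exchange, $c_B=c$ does not depend on $B$, and $t^{-c}f$ is adapted.

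Conversely, let $f$ be adapted. Every coordinate $x_i$ vanishes on some $u_J$, so by (a) it does not divide $f$. Thus every component $Y$ of the zero set meets the torus. Let $x\in Y\cap(K^*)^n$ and let $B$ be a basis. If the minimum of the numbers $\val\xi_i$ were attained only at $i$, then $f(u_{B\setminus i})\xi_i^N$ would be the unique term of $f(x)$ of smallest valuation, contradicting $f(x)=0$. Hence \eqref{eq:star} holds for bases, and it holds for the other $B$ by Lemma~\ref{lem:nonbasis}. Therefore $\trop(Y)\subset\cL(p)$, and \ref{T:irr} gives equality.
\end{proof}

\subsection{Generic linear spaces}\label{ssec:generic}
For the rest of this section $X$ is defined over $\CC$, and we choose $q$ with entries in $\CC$. Following \cite[Section 2.4]{JMRS}, we call $X$ \emph{generic} if its matroid is uniform and the matroid of $L(X)$ is the relabeled Dilworth truncation of the free matroid. The latter means that $v_{J_1},\dots,v_{J_m}$ are independent if and only if, for all $s\ge1$, any $s$ of the sets $J_k$ have at most $d+1-s$ common elements. It is shown there that this holds on a dense open subset of the Grassmannian.

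\begin{theorem}\label{thm:generic}
Let $X$ be generic. A tropical hyperplane $\cL(p)\subset\cX$ lifts to a hypersurface in $X$ if and only if it lifts to a hyperplane, that is, if and only if $p$ lies in the Bergman fan of the relabeled Dilworth truncation.
\end{theorem}
\begin{proof}
In this proof, flats and circuits refer to the matroid of the $v_J$. For $A\subset[n]$ with $|A|\le d$, the subspace $X_A=\{x\in X\mid x_i=0\text{ for }i\in A\}$ has dimension $d+1-|A|$. It is spanned by the flat $\cJ_A=\{J\mid J\supset A\}$.

We first show that every connected flat has the form $\cJ_A$. This is clear for single elements. The members of a circuit of size $s$ have an intersection $A$ with $|A|\ge d+2-s$. They span a subspace of $X_A$ of dimension $s-1\ge\dim X_A$, so their closure is $\cJ_A$. If $\cJ_A$ and $\cJ_{A'}$ meet, then $|A\cup A'|\le d$, and counting dimensions gives $X_A+X_{A'}=X_{A\cap A'}$. A connected flat with at least two elements is a union of circuits through one element, and the assertion follows.

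Now let $f$ be adapted to $p$, of degree $N$. Put $m_A=\min_{J\in\cJ_A}p(J)$. We claim that
\[
G_A=\{J\in\cJ_A\mid p(J)>m_A\}
\]
is a flat. For a basis $B\supset A$, the vectors $v_{B\setminus i}$ with $i\in B\setminus A$ form a basis of $X_A$ defined over $\CC$. Write $t^{-Nm_A}f|_{X_A}$ in the corresponding coordinates. By (b), the monomial with exponent $\beta$ has a coefficient of valuation at least $\sum_i\beta_i\,(p(B\setminus i)-m_A)\ge0$. So this form has a reduction $\bar f$, a complex form on $X_A$ that does not depend on $B$. For $J\in G_A$, choosing $B\supset J$ shows that $\bar f$ is invariant under translation by multiples of $v_J$. Hence $\bar f$ vanishes on the span of $G_A$. By (a) it does not vanish at $v_J$ for $J\in\cJ_A\setminus G_A$. This proves the claim.

Finally we show, by descending induction on $|A|$, that $\{J\in\cJ_A\mid p(J)>c\}$ is a flat for all $c\in\RR$. For $c<m_A$ this set is $\cJ_A$. Otherwise it is contained in the flat $G_A$, whose connected components have the form $\cJ_{A'}$ with $A'\supsetneq A$. By induction it meets each component in a flat, so it is a flat. For $A=\emptyset$ this says that $p$ lies in the Bergman fan $\trop(L(X))$. The converse is immediate.
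\end{proof}

\subsection{Special linear spaces and linear systems}\label{ssec:special}
Let $d\ge2$. We call the points of $\PP(X)$ that are intersections of coordinate hyperplanes \emph{vertices}, and the lines with this property \emph{edges}. The vertices are the points $[v_J]$. A set $S$ of vertices is \emph{sparse} if no edge contains two of them. For $b\in\QQ_{>0}^S$ define
\[
p_b(J)=\begin{cases} b_s&\text{if }[v_J]=s\in S,\\ 0&\text{if $[v_J]$ is a vertex outside $S$},\\ \infty&\text{if }v_J=0.\end{cases}
\]

\begin{lemma}\label{lem:valuated}
Let $S$ be sparse. Then $\mu_b(B)=\val q_B$ for $B\subset[n]$ and $\mu_b(J\cup0)=p_b(J)$ define a valuated matroid of rank $d+1$ on $\{0\}\cup[n]$. In particular, $\cL(p_b)$ is a tropical hyperplane in $\cX$.
\end{lemma}
\begin{proof}
The support of $\mu_b$ is the free extension of the matroid of $X$. We check \eqref{eq:three}. We may assume that $0\in A\cup\{i,j,k,l\}$ and that $A'=A\setminus0$ is independent. Consider the matroid of $X$ contracted by $A'$. If one of $i,j,k,l$ is a loop there, all three terms are infinite. If two of them are parallel, one term is infinite and the other two agree. Assume that neither happens.

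If $l=0$, the three terms are the values of $p_b$ at three distinct vertices of an edge, so two of them vanish. If $0\in A$, put $s_{ij}=[v_{A'ij}]$, and similarly for the other pairs. Two of these vertices with a common index lie on a common edge. If at most one term is positive we are done. Otherwise we may assume $s_{ij},s_{ik}\in S$, so that $s_{ij}=s_{ik}=s_{jk}$. Then $s_{il},s_{jl},s_{kl}$ are either all equal to this point or all outside $S$, and the three terms agree.

The last statement holds because $p_b$ and $\val q$ are the contraction and the deletion of $0$; see \ref{T:proj} and \ref{T:bdry}.
\end{proof}

\begin{definition}
Let $S$ be a finite subset of a complex projective space. A vector $b\in\QQ^S_{>0}$ is \emph{admissible in degree $N$} if for each $s\in S$ there is a form $g_s$ of degree $N$ with
\[
g_s(s)\ne0\qquad\text{and}\qquad \mult_{s'}(g_s)\ \ge\ N\Big(1-\frac{b_s}{b_{s'}}\Big)\quad\text{for all }s'\in S.
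\]
It is \emph{admissible} if this holds for some $N\ge1$.
\end{definition}

Admissibility is invariant under scaling $b$. It depends only on the configuration $S$ inside its span, since forms can be restricted to the span and extended from it as cones. Taking powers, we may also let $N$ depend on $s$.

\begin{theorem}\label{thm:sparse}
Let $S$ be sparse. There is a form of degree $N$ adapted to $p_b$ if and only if
\begin{enumerate}[label=(\roman*)]
\item\label{i:span} the span of $S$ contains no vertex outside $S$, and
\item\label{i:adm} $b$ is admissible in degree $N$.
\end{enumerate}
Hence $\cL(p_b)$ lifts to a hypersurface in $X$ if and only if \ref{i:span} holds and $b$ is admissible.
\end{theorem}
\begin{proof}
Write a form of degree $N$ as $f=\sum_{e\in\QQ}t^ef_e$ with complex forms $f_e$. For a basis $B$, any two of the vertices $[v_{B\setminus i}]$ lie on an edge, so at most one of them belongs to $S$. If none does, condition (b) for $B$ says that $f_e=0$ for $e<0$. If $s\in S$ is among them, it says in addition that $f_e$ has degree at most $e/b_s$ in the coordinate belonging to $s$. Every vertex occurs for some $B$. Therefore (b) is equivalent to
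\[
f_e=0\ \text{ for }e<0,\qquad \mult_s(f_e)\ge N-e/b_s\ \text{ for all $e$ and all }s\in S.
\]
Given this, (a) says that $f_0$ vanishes at no vertex outside $S$, and that $f_{Nb_s}(s)\ne0$ for all $s\in S$.

If $f$ is adapted, then $f_0$ has multiplicity at least $N$ at each point of $S$. So it vanishes on the span of $S$, which gives \ref{i:span}. The forms $g_s=f_{Nb_s}$ give \ref{i:adm}. Conversely, by \ref{i:span} there is a complex linear form $\lambda$ that vanishes on $S$ and at no other vertex. Then
\[
f=\lambda^N+\sum_{s\in S}c_s\,t^{Nb_s}g_s
\]
is adapted for general $c_s\in\CC$. The last statement follows from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{example}\label{ex:three}
Let $\PP(X)\subset\PP^5$ be a plane with uniform matroid whose vertices $[v_{12}]$, $[v_{34}]$, $[v_{56}]$ are collinear, as in \cite[Example 3.4]{La18} and \cite[Section 3.2]{JMRS}. These three points form a sparse set satisfying \ref{i:span}. The tropical line $\cL(p_b)$ has three bounded edges, of lengths $b_1,b_2,b_3$, say with $b_1\le b_2\le b_3$. A binary form of degree $N$ has $N$ roots, which we may place freely. So $b$ is admissible in degree $N$ if and only if
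\[
\lceil N(1-b_1/b_2)\rceil+\lceil N(1-b_1/b_3)\rceil\le N .
\]
Thus $\cL(p_b)$ lifts to a line if and only if $b_1=b_2$, and it lifts to a curve if and only if
\[
\frac1{b_1}\le\frac1{b_2}+\frac1{b_3}.
\]
For $b=(1,2,2)$ there is a conic. If equality holds, the degree of every lift is divisible by the denominator of $b_1/b_2$, so the required degree is unbounded.
\end{example}

On the blow-up of $\PP^e$ at points $s_1,\dots,s_k$, let $H$ be the hyperplane class and let $E_i$ be the exceptional divisors. For $m\in\QQ^k\cap[0,1)^k$ put
\[
D(m)=H-\sum_{i=1}^km_iE_i,\qquad b(m)=\Big(1,\frac1{1-m_1},\dots,\frac1{1-m_k}\Big).
\]
We regard $b(m)$ as indexed by $s_0,s_1,\dots,s_k$, where $s_0$ is one further point. The condition on $g_{s_0}$ says that $|N\,D(m)|$ has a member not passing through $s_0$.

\begin{corollary}\label{cor:effective}
Let $e,k\ge1$. There is a linear space $\PP(X)$ of dimension $e+1$ with uniform matroid, and a sparse set of $k+1$ vertices, with the following property. The tropical hyperplane $\cL(p_{b(m)})$ lifts to a hypersurface in $X$ if and only if a positive multiple of $D(m)$ is effective on the blow-up of $\PP^e$ at $k$ very general points.
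\end{corollary}
\begin{proof}
Take $S=\{s_0,\dots,s_k\}$ in a hyperplane $\PP^e\subset\PP^{e+1}$, with affine coordinates algebraically independent over $\QQ$. Let $X$ be given by $e+1$ general hyperplanes of $\PP^{e+1}$ through each point of $S$. Then the matroid is uniform, $S$ is sparse, and \ref{i:span} holds.

If $b(m)$ is admissible, then $g_{s_0}$ shows that a multiple of $D(m)$ is effective. Conversely, suppose that $N\,D(m)$ is effective. Since $1-b_i/b_j\le m_j$ for $j\ge1$ and $1-b_i/b_0\le0$, there is for each $i$ a nonzero form of degree $N$ with the multiplicities required of $g_{s_i}$. It can be chosen over the field generated by the coordinates of the points $s_j$ with $j\ne i$. Then it does not vanish at $s_i$.
\end{proof}

For the absolute problem we need a configuration with rational coordinates. We call a set of rational points \emph{semialgebraic} if it is the set of all rational points of a semialgebraic set.

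\begin{lemma}\label{lem:ten}
Let $S=\{s_0,\dots,s_9\}$ consist of the points $(1-\zeta^3:\zeta:\zeta^2)\in\PP^2$ with $\zeta=2,3,\dots,11$. Then the set of admissible vectors in $\QQ^S_{>0}$ is not semialgebraic.
\end{lemma}
\begin{proof}
The parameter $\zeta\in\CC^*$ traces out the smooth locus of a nodal cubic. If a plane curve avoids the node $(1:0:0)$, then the parameters of its intersection points with the cubic have product $1$, as one sees by substituting into its equation. In particular it cannot meet the cubic only in points of $S$.

Blow up a subset $T\subset S$ with $|T|\le9$. The strict transform $\Gamma$ of the cubic is anticanonical and $\Gamma^2\ge0$. Let $C$ be an irreducible curve with $C^2<0$. By adjunction $\Gamma\cdot C\in\{0,1\}$, so $C$ avoids the node. The previous paragraph now shows that $\Gamma\cdot C=1$ and that $C$ contains no point of $S\setminus T$. Adjunction then gives $C^2=-1$. The stable base locus of a big divisor on a smooth surface is contained in the union of the negative curves \cite[Example 1.11]{ELMNP}. Hence it contains no point of $S\setminus T$.

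Let $\cP$ be the closed convex set of $m\in[0,1]^9$ such that $D(m)$ is pseudoeffective on the blow-up at $s_1,\dots,s_9$. It has nonempty interior. If $b(m)$ is admissible, then $m\in\cP$. If $m$ is a rational interior point of $\cP$, then $D(m)$ is big. It stays big when we forget a point and lower multiplicities. So all the forms $g_{s_i}$ exist, and $b(m)$ is admissible. Suppose the admissible vectors formed a semialgebraic set. Then the $m$ with $b(m)$ admissible would be the rational points of a semialgebraic set $Z$, and $\cP$ would be the closure of the interior of $Z$. So it suffices to show that $\cP$ is not semialgebraic.

Consider the extreme points of $\cP$ in the open set given by $0<m_i<1$ and $\sum m_i^2>1$. They correspond to the extremal rays of negative square in this range, that is, to negative curves \cite[Lemma 6.2]{Deb01}. So they form a countable set. To see that it is infinite, let $j\ge2$ and
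\[
C_j=E_9+j(E_1-E_2)+j^2\,\Gamma .
\]
Then $C_j^2=-1$ and $\Gamma\cdot C_j=1$, and $C_j$ is effective by Riemann--Roch. An effective representative has one component $C$ with $\Gamma\cdot C=1$. The other components are orthogonal to $\Gamma$, so they are not negative, and they are proportional to $\Gamma$ by the Hodge index theorem. Thus $C\equiv C_j-c\,\Gamma$ with $c\ge0$, and $C^2=-1-2c$ forces $c=0$. Hence each $C_j$ is the class of a negative curve, and these give infinitely many extreme points in the open set above. If $\cP$ were semialgebraic, these extreme points would form a countably infinite semialgebraic set, which is impossible.
\end{proof}

\section{The locus of weakly realizable tropical linear spaces}\label{sec:absolute}

\subsection{The dimension}\label{ssec:dimension}
Let $2\le r\le n-2$. A matroid $M$ of rank $r$ on $[n]$ is \emph{sparse paving} if no two of its dependent $r$-sets share $r-1$ elements. Let $\cH$ be the family of these sets. They are circuits and flats, and all other proper flats are independent. For $b\in\QQ_{>0}^{\cH}$ put $\nu_b(H)=b_H$ for $H\in\cH$, and $\nu_b(B)=0$ for the other $r$-sets. At most one term of \eqref{eq:three} is positive, so $\nu_b$ is a valuated matroid.

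A linear realization of $\nu_b$ deforms a realization of $M$ so that the minor indexed by $H$ gets valuation $b_H$. There are only $r(n-r)$ parameters for this. We deform the equations by monomials with fractional exponents instead. Each such monomial acts on one $H$ and is negligible at the others.

\begin{theorem}\label{thm:paving}
Let $M$ be sparse paving and realizable over $\CC$. If
\begin{equation}\label{eq:ratio}
b_{H'}>\Big(1-\frac2{n-r}\Big)\,b_H\qquad\text{for all distinct }H,H'\in\cH,
\end{equation}
then $\nu_b$ is weakly realizable.
\end{theorem}
\begin{proof}
Put $k=n-r$, and let $X\subset K^n$ be a realization of $M$ defined over $\CC$. Choose an element $i(H)\in H$ for each $H\in\cH$. For $\eta\in(K^*)^n$ write $x_i=\eta_i^k$ and $\eta_H=\prod_{j\notin H}\eta_j$. The condition
\begin{equation}\label{eq:perturb}
x-\sum_{H\in\cH}t^{b_H}\,\eta_H\,e_{i(H)}\ \in\ X
\end{equation}
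consists of $k$ homogeneous equations of degree $k$ in $\eta$. At $t=0$ they have a solution in $(\CC^*)^n$, and their Jacobian has rank $k$ there. By Hensel's lemma they have a solution in $(K^*)^n$. Let $Y$ be the closure of the image of a component of the solution set under the finite map $\eta\mapsto x$. Then $\dim Y\ge r$. By \ref{T:irr} it suffices to show that $w=\val x$ lies in $\cL(\nu_b)$ for every solution.

Normalize $\min_iw_i=0$. The reduction of $x$ is a nonzero complex point of $X$, so $A=\{i\mid w_i>0\}$ is a proper flat of $M$. Let $C\in\binom{[n]}{r+1}$. The unique circuit of $M$ in $C$ is $C_0=\{i\in C\mid\nu_b(C\setminus i)=0\}$. If $C_0\not\subset A$, then at least two elements of $C_0$ lie outside the flat $A$, and the minimum for $C$ is attained twice.

Otherwise $A$ is dependent, so $A=C_0=H\in\cH$ and $C=H\cup j$ with $w_j=0$. We must show that the minimum of $b_H$ and the $w_i$, $i\in H$, is attained twice. Let $\sum_i\kappa_ix_i$ be a complex linear form vanishing on $X$ with support $H$. Applying it to \eqref{eq:perturb} gives
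\begin{equation}\label{eq:circuit}
\sum_{i\in H}\kappa_ix_i-\kappa_{i(H)}\,t^{b_H}\eta_H=\sum_{H'\ne H}\kappa_{i(H')}\,t^{b_{H'}}\eta_{H'} .
\end{equation}
The terms on the left have valuations $w_i$ and $b_H$. Put $m=\min_{i\in H}w_i$. For $H'\ne H$ we have $|H\setminus H'|\ge2$, so \eqref{eq:ratio} yields
\[
\val\big(t^{b_{H'}}\eta_{H'}\big)\ \ge\ b_{H'}+\frac2k\,m\ >\ \Big(1-\frac2k\Big)b_H+\frac2k\,m\ \ge\ \min(b_H,m).
\]
Hence the terms of smallest valuation on the left of \eqref{eq:circuit} cancel, and there are at least two of them.
\end{proof}

\begin{corollary}\label{cor:dimension}
For $2\le r\le n-2$, the Dressian $\Dr(r,n)$ contains a relatively open rational polyhedral cone of dimension at least $\frac1n\binom nr$ all of whose rational points are weakly realizable.
\end{corollary}
\begin{proof}
Consider the $n$ vectors $(1-c\,\zeta^r,\zeta,\dots,\zeta^{r-1})$ with $\zeta^n=1$, where $c\in\CC^*$. Those with parameters $\zeta_1,\dots,\zeta_r$ are dependent if and only if the polynomial $\prod_i(\zeta-\zeta_i)$ lies in the span of $1-c\,\zeta^r,\zeta,\dots,\zeta^{r-1}$. This means $\zeta_1\cdots\zeta_r=(-1)^{r+1}/c$. So their matroid is sparse paving, and $c$ can be chosen with $|\cH|\ge\frac1n\binom nr$. The inequalities \eqref{eq:ratio} define a nonempty open cone in $\RR_{>0}^{\cH}$.
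\end{proof}

The set systems in this proof are the codes of Graham and Sloane \cite{GS80}. They were used to bound the dimension of the Dressian from below in \cite{JS17}. Pendavingh \cite{Pen24} proved the upper bound $\dim\Dr(r,n)\le\frac3{n-r+3}\binom nr$ for $r\ge3$. Together with duality, it shows that for $3\le r\le n-3$ the cone in Corollary~\ref{cor:dimension} has at least one sixth of the dimension of $\Dr(r,n)$.

\subsection{The shape}\label{ssec:shape}
We return to the notation of Subsection~\ref{ssec:special}. A solution of the relative problem gives a solution of the absolute one.

\begin{lemma}\label{lem:graph}
Let $f$ be a form of degree $N$ adapted to $p_b$. Then every component of the hypersurface $x_0^N=f(x)$ in $K\times X$ tropicalizes to $\cL(\mu_b)$.
\end{lemma}
\begin{proof}
Each component dominates $X$ and meets the torus. We check the conditions defining $\cL(\mu_b)$ and apply \ref{T:irr}. For $C\subset[n]$ they are conditions defining $\cX$. Let $C=B\cup0$. If $B$ is not a basis, the condition is \eqref{eq:star}, and Lemma~\ref{lem:nonbasis} applies. If $B$ is a basis, then $x_0^N-f$ has integral coefficients in the variables $x_0,\xi_i$, and the coefficients of the pure powers are units. So the minimum of $\val x_0$ and the $\val\xi_i$ is attained twice. By \eqref{eq:xi} this is the condition for $C$.
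\end{proof}

\begin{example}\label{ex:quadric}
Index coordinates by $1,1',\dots,4,4'$. Let $X_0\subset K^8$ be defined by
\[
x_1+x_{1'}=x_2+x_{2'}=x_3+x_{3'}=x_4+x_{4'}
\]
and one general complex linear equation. Its dependent $4$-sets are the six sets $\{i,i',j,j'\}$. Let $X$ be its projection forgetting $x_1$, and let $x_1$ play the role of $x_0$. The vertices $s_j=\{x_{1'}=x_j=x_{j'}=0\}$, $j=2,3,4$, form a sparse set. They are the only vertices on the line $x_1=x_{1'}=0$. The valuated matroid $\mu_b$ has value $b_j$ on $\{1,1',j,j'\}$, value $\infty$ on the other three sets $\{i,i',j,j'\}$, and value $0$ elsewhere. For $b=(1,2,2)$, Example~\ref{ex:three} and Lemma~\ref{lem:graph} show that $\cL(\mu_b)$ is the tropicalization of a quadric threefold in $\PP^7$.

This valuated matroid is not realizable. In a linear realization, the three planes $\langle x_j,x_{j'}\rangle$ of linear forms, $j=2,3,4$, meet pairwise and span a space of dimension $4$. So they contain a common nonzero form $\gamma$. The values of $\mu_b$ show that, after scaling, $\gamma$ has unit coefficients in each pair $x_j,x_{j'}$. Hence $\val\gamma(v_{11'j})=b_j$. The three vectors $v_{11'j}$ satisfy a linear relation whose coefficients $\pm q_{11'kl}$ are units. So the minimum of the $b_j$ would be attained twice.
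\end{example}

For a converse to Lemma~\ref{lem:graph} we need a linear space $X$ that is essentially determined by $\cX$, even among nonlinear varieties.

Let $S\subset\PP^2(\QQ)$ be a nonempty finite set. Choose rational coordinates $y=(y_1,y_2,y_3)$ in which every $s\in S$ has a representative with $y_1(s)=1$. Choose general rational linear forms $\lambda_1,\lambda_2,\lambda_3$ in $y$. Let $X\subset K^n$ be the image of $K^6$, with coordinates $y_1,y_2,y_3,z_1,z_2,z_3$, under the following pairwise non-proportional linear forms.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:y} A finite list of rational forms in $y$. It starts with $y_1$, $y_2$, $y_3$, $y_1+y_2+y_3$, and each later member spans the intersection of two distinct pencils spanned by earlier members. Up to scalars it includes the sums $y_i+y_j$, the forms $y_2-\lambda_k(s)y_1$, and two independent forms vanishing at each $s\in S$.
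\item\label{F:z} The forms $z_k$, $z_k-y_2$ and $z_k-\lambda_k(s)y_1$, for $k=1,2,3$ and $s\in S$.
\end{enumerate}
A list \ref{F:y} exists because every rational point of a projective plane is obtained from the standard frame by finitely many joins and intersections. We identify $\PP^2$ with the plane $\Pi=\{z_k=\lambda_k(y),\ k=1,2,3\}$ in $\PP(X)$.

\begin{lemma}\label{lem:vertices}
The vertices of $X$ on $\Pi$ are the points of $S$, and $S$ is sparse.
\end{lemma}
\begin{proof}
Five independent forms from the list vanish at $s\in S$, so $s$ is a vertex. The forms involving $z_k$ cut out on $\Pi$ the union $C_k$ of the lines $\lambda_k=0$, $\lambda_k=y_2$ and $\lambda_k=\lambda_k(s)y_1$. For general $\lambda_k$, none of these lines contains two points of $S$, and $C_k$ avoids any given finite set disjoint from $S$. Choosing the $\lambda_k$ in turn, we see that $C_1\cap C_2$ is finite and that $C_1\cap C_2\cap C_3=S$.

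A vertex or an edge contained in $\Pi$ lies in $C_k$ for each $k$. Otherwise it would be cut out by forms not involving $z_k$, and would contain the coordinate point of $z_k$, which is not on $\Pi$. Both claims follow.
\end{proof}

The following rigidity statement is proved in the Appendix.

\begin{proposition}\label{prop:rigid}
Let $X$ be as above, and let $Y\subset K^n$ be a variety with $\trop(Y)=\cX$. Then there are $a\in\QQ_{>0}$, units $c_i\in\cO^*$, and a choice of the powers $x_i^a$ in an algebraic closure of $K(Y)$, such that $(c_1x_1^a,\dots,c_nx_n^a)$ satisfies the linear equations of $X$.
\end{proposition}

\begin{theorem}\label{thm:universal}
Let $S\subset\PP^2(\QQ)$ be a nonempty finite set and let $X$ be as above. For $b\in\QQ_{>0}^S$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the valuated matroid $\mu_b$ is weakly realizable,
\item the tropical hyperplane $\cL(p_b)$ lifts to a hypersurface in $X$, and
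\item $b$ is admissible for $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements (ii) and (iii) are equivalent by Theorem~\ref{thm:sparse} and Lemma~\ref{lem:vertices}. They imply (i) by Theorem~\ref{thm:criterion} and Lemma~\ref{lem:graph}.

Suppose $\trop(Y')=\cL(\mu_b)$. By \ref{T:proj}, the closure $Y$ of the projection forgetting $x_0$ has $\trop(Y)=\cX$. Take $a$ and $c_i$ from Proposition~\ref{prop:rigid}. Let $Y''\subset K\times X$ be the variety with generic point $(x_0^a,c_1x_1^a,\dots,c_nx_n^a)$, where $(x_0,\dots,x_n)$ is the generic point of $Y'$. Then
\[
\trop(Y'')=a\cdot\cL(\mu_b)=\cL(\mu_{ab}).
\]
By \ref{T:bdry}, the intersection of $Y''$ with $\{0\}\times(K^*)^n$ tropicalizes to $\cL(p_{ab})$. Its components have codimension one in $X$, and each of them has this tropicalization by \ref{T:irr}. So $ab$ is admissible, and hence so is $b$.
\end{proof}

Combining Theorem~\ref{thm:universal} with Lemma~\ref{lem:ten} gives our second main result.

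\begin{corollary}\label{cor:semialgebraic}
There is a matroid of rank $6$, realizable over $\QQ$, whose weakly realizable valuations do not form a semialgebraic set. In particular, they are not the rational points of a finite union of polyhedra.
\end{corollary}
\begin{proof}
Take $S$ as in Lemma~\ref{lem:ten}. All $\mu_b$ are supported on the free extension of the matroid of $X$, and their finite values depend linearly on $b$. So the admissible vectors form a linear section of the set in question, intersected with an open orthant.
\end{proof}

\subsection{Background and connections}\label{ssec:background}

\subsubsection{Tropical Fano schemes and flags}
Lamboglia \cite{La18} observed that a tropical line in $\trop(X)$ need not lift to a line in $X$, and that this depends on $X$ and not only on $\trop(X)$. The matroid of $L(X)$ explains both facts \cite{JMRS}. See \cite{MS26} for recent work on the associated flag varieties, and \cite{Wan24} for the space of all tropical hyperplanes in a tropical linear space. The locus in Question~\ref{q:relative} lies between this space and $\trop(L(X))$. Both of these are polyhedral, but Example~\ref{ex:three} shows that the intermediate locus need not be.

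\subsubsection{Relative realizability of curves}
Gathmann, Schmitz and Winstel \cite{GSW13} and Birkmeyer and Gathmann \cite{BG14} gave algorithms that decide whether a weighted tropical curve lifts to a given plane with constant coefficients. The use of coordinate projections in Theorem~\ref{thm:criterion} follows their approach. In \cite{BG14} it is shown that the realizable curves of a fixed degree form a polyhedral set. The curved boundaries found here appear when one takes the union over all degrees.

\subsubsection{Linear systems of plane curves}
Nagata \cite{Nag59} conjectured that for $k\ge10$ no plane curve of degree $N$ has multiplicity at least $N/\sqrt k$ at $k$ very general points. A proof was recently announced in \cite{OAI26}; we do not use it. By Corollary~\ref{cor:effective} with $e=2$, this statement is equivalent to the assertion that none of the tropical planes with $b=(1,\beta,\dots,\beta)$ and rational $\beta\ge\sqrt k/(\sqrt k-1)$ lifts to a surface in $X$. Lemma~\ref{lem:ten} relies on the infinitely many exceptional curves on a blow-up at nine points, a phenomenon also due to Nagata \cite{Nag60}.

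\subsubsection{What remains open}
We do not give a criterion for weak realizability of an arbitrary valuated matroid. By Theorem~\ref{thm:universal}, any such criterion has to decide admissibility for all finite configurations of rational points in the plane. We do not know whether weak realizability is decidable.

\section*{Appendix}
\noindent
Here we prove Proposition~\ref{prop:rigid}. We linearize $Y$ by K\"ahler differentials, as in \cite{Ing71}, and then integrate. The second step is in the spirit of classical web geometry \cite{BB38} and of the coordinatization of algebraic matroids in \cite{EH91}.

Let $M$ be the matroid of $X$. It is simple and connected. It is also projectively unique over every field of characteristic zero. Indeed, in any realization we can bring the vectors labeled $y_1$, $y_2$, $y_3$, $y_1+y_2+y_3$, $z_k$ and $z_k-y_2$ into standard position by a change of basis and by rescaling. The other members of \ref{F:y} are then determined up to scalars, one after another. So is $z_k-\lambda_k(s)y_1$, which lies in the two pencils $\langle z_k,y_1\rangle$ and $\langle z_k-y_2,\ y_2-\lambda_k(s)y_1\rangle$.

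Let $F=K(Y)$ and $\theta_i=dx_i/x_i\in\Omega_{F/K}$. By \ref{T:proj}, the coordinate projections of $Y$ and $X$ have the same dimensions. So $M$ is the algebraic matroid of $x_1,\dots,x_n\in F$, and in characteristic zero it is realized over $F$ by the $\theta_i$. By projective uniqueness there are $h_i\in F^*$, with $h_1=1$, such that the forms $\omega_i=h_i\theta_i$ satisfy all the linear equations of $X$. Put $\sigma_i=dh_i/h_i$, so that $d\omega_i=\sigma_i\wedge\omega_i$. Since $Y$ is a cone, $F$ has a $K$-derivation $\partial$ with $\partial x_i=x_i$. Thus $\theta_i(\partial)=1$.

\begin{lemma}\label{lem:triangle}
For each three-element circuit $T$ of $M$ there is $a_T\in F$ such that $\sigma_i-a_T\theta_i$ does not depend on $i\in T$.
\end{lemma}
\begin{proof}
Let $\sum_i\kappa_ih_i\theta_i=0$, with $\kappa_i\in\QQ$, be the relation of any circuit. The Lie derivative along $\partial$ annihilates the $\theta_i$, so $\sum_i\kappa_i(\partial h_i)\theta_i=0$ as well. The two relations are proportional, so $\partial h_i/h_i$ is constant on the circuit. As $M$ is connected and $h_1=1$, we get $\sigma_i(\partial)=0$ for all $i$.

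Now let $T=\{i,j,k\}$. Differentiating $\kappa_i\omega_i+\kappa_j\omega_j+\kappa_k\omega_k=0$ gives
\begin{equation}\label{eq:diff}
(\sigma_i-\sigma_k)\wedge\kappa_i\omega_i+(\sigma_j-\sigma_k)\wedge\kappa_j\omega_j=0 .
\end{equation}
Taking the wedge product with $\omega_j$ shows that $\sigma_i-\sigma_k$ lies in the plane spanned by $\theta_i,\theta_j,\theta_k$. It vanishes on $\partial$, so $\sigma_i-\sigma_k=a(\theta_i-\theta_k)$ for some $a\in F$. In the same way $\sigma_j-\sigma_k=a'(\theta_j-\theta_k)$. Now \eqref{eq:diff} reads $\theta_k\wedge(a\kappa_i\omega_i+a'\kappa_j\omega_j)=0$. Since $\theta_k\wedge(\kappa_i\omega_i+\kappa_j\omega_j)=0$ and $\theta_k\wedge\omega_i\ne0$, we obtain $a=a'$.
\end{proof}

\begin{lemma}\label{lem:slope}
There is $a\in\QQ$ such that $\sigma_i-a\theta_i$ does not depend on $i\in[n]$.
\end{lemma}
\begin{proof}
Say that a pair $i\ne j$ has \emph{slope} $a\in F$ if $\sigma_i-\sigma_j=a(\theta_i-\theta_j)$. The slope is unique if it exists. We use two rules.
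\begin{enumerate}[label=(\arabic*)]
\item The three pairs in a three-element circuit have a common slope, by Lemma~\ref{lem:triangle}.
\item If $\{i,j,k\}$ is independent and its three pairs have slopes, then these agree. This follows by adding the three defining equations.
\end{enumerate}
Because of the forms $y_i+y_j$, the pairs among $y_1,y_2,y_3$ have a common slope $a$. Let $I$ be the set of indices for which $\sigma_i-a\theta_i$ takes the same value as for $y_1$. By rule (1), if $I$ contains two elements of a three-element circuit, it contains the third. So $I$ contains the forms $y_i+y_j$, then $y_1+y_2+y_3$, and then all of \ref{F:y}. The pairs $(z_k,y_1)$ and $(z_k,y_2)$ lie in three-element circuits, so $z_k\in I$ by rule (2). The rest of \ref{F:z} follows by rule (1). Hence $I=[n]$.

Differentiating $\sigma_i-\sigma_j=a(\theta_i-\theta_j)$ gives $da\wedge(\theta_i-\theta_j)=0$ for all $i,j$. Two of these differences are independent, so $da=0$ and $a\in K$. Finally, take residues along a prime divisor of a smooth projective model of $F$ on which the nonconstant function $x_i/x_j$ vanishes. This gives $\operatorname{ord}(h_i/h_j)=a\operatorname{ord}(x_i/x_j)$, so $a\in\QQ$.
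\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
By Lemma~\ref{lem:slope}, in a finite extension of $F$ we have $h_i=c_i\,x_i^a/x_1^a$ with $c_i\in K^*$.

Suppose $a=0$. Then for a three-element circuit $\{i,j,k\}$ the forms $\theta_i,\theta_j,\theta_k$ are linearly dependent over $K$. Taking residues, the divisors of $x_i,x_j,x_k$ are dependent over $K$, hence over $\QQ$. So a nontrivial monomial in $x_i,x_j,x_k$ is constant, and the projection of $\trop(Y)$ to these coordinates lies in an affine plane. This is impossible, since that projection is the standard tropical hyperplane in $\RR^3$. Hence $a\ne0$.

Evaluating the linear relations among the $\omega_i$ on $\partial$ shows that $(h_i)$ satisfies the equations of $X$. Hence so does $(c_ix_i^a)$. This point has transcendence degree $6$ over $K$, so it is a generic point of $X$. Tropicalizing, we get $\val(c)+a\,\cX=\cX$. Thus $\cX$ is a cone with apex $0$ and also a cone with apex $\val(c)$, so it is invariant under translation by multiples of $\val(c)$. This forces $\val(c)$ to be constant on every circuit, and hence on $[n]$. As $c_1=1$, all $c_i$ are units, and $a\,\cX=\cX$. Since $M$ is simple and has no coloops, $\cX$ contains $e_1$ but not $-e_1$. Therefore $a>0$.
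\end{proof}

\end{document}
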